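\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Horn's cone and hidden symmetries]{Horn's cone and hidden symmetries of Littlewood-Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra and let $n\geq 3$.
The highest weights of $n$ irreducible representations whose tensor product contains an invariant generate a polyhedral cone, the eigencone.
By means of the Belkale-Kiers decomposition of its facets, we prove that, apart from three small cases, every automorphism of its face lattice comes from a permutation of the factors and an automorphism of the Coxeter diagram.
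It follows that the Littlewood-Richardson coefficients of $SL_N$ have exactly twelve linear symmetries for every $N\geq 4$. This answers a question of Briand and Rosas.

\vskip 0.5\baselineskip
\noindent{\bf R\'esum\'e}
\vskip 0.5\baselineskip
\noindent
Soient $\g$ une alg\`ebre de Lie simple complexe et $n\geq 3$.
Les plus hauts poids de $n$ repr\'esentations irr\'eductibles dont le produit tensoriel contient un invariant engendrent un c\^one poly\'edral.
\`A l'aide de la d\'ecomposition de Belkale et Kiers, nous prouvons que, hormis trois petits cas, les automorphismes du treillis de ses faces proviennent des permutations des facteurs et des automorphismes du diagramme de Coxeter.
Il en r\'esulte que les coefficients de Littlewood-Richardson de $SL_N$, $N\geq 4$, n'ont que douze sym\'etries lin\'eaires, ce qui r\'epond \`a une question de Briand et Rosas.
\end{abstract}

\maketitle

\section{Introduction}

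When $V_\lambda,V_\mu,V_\nu$ are irreducible representations of $SL_N$, the dimension of the space of invariants in $V_\lambda\otimes V_\mu\otimes V_\nu$ is a Littlewood-Richardson coefficient.
It is unchanged if the three factors are permuted, or if all of them are dualized, and this gives twelve linear symmetries.
Briand and Rosas \cite{BR} asked whether there are others.
For $N=3$ there are: the full group has order $144$ (\cite{BR}, \cite{BRT}, see also \cite{CPV}).
For $4\leq N\leq 7$, they report in \cite{BR} a computer calculation showing that there are only twelve. It uses the extreme rays of Horn's cone, the cone generated by the triples with a nonzero coefficient.
We know of no result for larger $N$, or for the other simple Lie algebras.

When $SL_N$ is replaced by any simple group, and three factors by $n$, Horn's cone becomes the eigencone.
Its facets are described by Schubert calculus (\cite{Kly}, \cite{BS}, \cite{BK}, \cite{R}), and Kapovich, Leeb and Millson showed that it depends only on $n$ and on the Weyl group.
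We prove a converse. The face lattice of the eigencone determines $n$ and the Coxeter diagram, and its automorphism group is
$$\Sym_n\times \operatorname{Aut}(\text{Coxeter diagram}),$$
once we set aside $SL_2$ with $n=3,4$ and $SL_3$ with $n=3$ (Theorem \ref{main}).
The linear symmetries of the multiplicities follow, in every type and for every $n$ (Corollary \ref{cormult}).
For $SL_N$ with $N\geq 4$ and $n=3$, there are only the twelve above.

The passage from multiplicities to their cone is the one used in \cite{BR}, but we need no list of rays or facets.
By a theorem of Belkale \cite{Be} and Belkale-Kiers \cite{BKi}, the facets given by Schubert calculus are pyramids.
We show that the facets lying on the walls of the Weyl chambers are not, so that a symmetry cannot mix the two kinds. This is what fails for $SL_3$.
Our results say nothing about piecewise linear symmetries valid for special weights, such as the one proved in \cite{Gr}.

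\section{Pyramids and the Belkale-Kiers decomposition}

All cones are convex, polyhedral, and contain no line. By a ray we mean an extreme ray, and we denote it by a generator.
We use three standard facts on the faces of a cone $\Gamma$.
\begin{itemize}
\item[(a)] A facet of a facet $F$ is the intersection of $F$ with another facet of $\Gamma$.
\item[(b)] If $\kappa$ is a linear map whose kernel is the span of a face $F$, then $\kappa$ identifies the lattice of faces containing $F$ with the face lattice of $\kappa(\Gamma)$.
\item[(c)] An automorphism of the face lattice which fixes a maximal chain of faces is the identity. Indeed, a proper nonzero face in a maximal chain can be replaced by exactly one other face, and such replacements connect all maximal chains.
\end{itemize}

A cone is a \emph{pyramid} if one of its facets contains all its rays but one, the apex.
This depends only on the face lattice.
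It amounts to saying that some linear form is nonzero on exactly one ray.
Such a form vanishes on every face which is not a pyramid.

Let $\g$ be a complex simple Lie algebra of rank $r$, and let $E$ be the real span of its weights, with an invariant scalar product.
Let $\alpha_i$, $\varpi_i$, $s_i$ ($i\in I$) be the simple roots, the fundamental weights and the simple reflections, and let $m_{ij}$ be the order of $s_is_j$.
Let $W$ be the Weyl group, $w_0$ its longest element, and $C$ the closed dominant chamber. For $J\subset I$, let $W_J$ be the subgroup generated by the $s_j$, $j\in J$.
For $\mu\in E$ we write $\mu=\sum_i\mu(i)\varpi_i$ and $\mu^*=-w_0\mu$, and we define $i^*$ by $\varpi_{i^*}=\varpi_i^*$.
A nonzero orbit of $W$ spans $E$ and has barycenter $0$, so it lies in no affine hyperplane.

Let $n\geq 3$. For $\lambda=(\lambda_1,\dots,\lambda_n)\in E^n$, put
$$\mult(\lambda)=\dim\,(V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_n})^{\g}$$
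if all the $\lambda_a$ are dominant weights, and $\mult(\lambda)=0$ otherwise.
The set $\Sigma=\{\mult\neq 0\}$ is a semigroup containing $0$. Its convex hull is a polyhedral cone $\Gamma=\Gamma(\g,n)$, the \emph{eigencone}.
It consists of the $\lambda\in C^n$ such that the sum of the corresponding $n$ coadjoint orbits of the compact form contains $0$ (see \cite{Ku}).
In particular
\begin{equation}\label{prv}
\lambda\in C^n,\quad w_a\in W,\quad \sum_a w_a\lambda_a=0\quad\Longrightarrow\quad \lambda\in\Gamma .
\end{equation}
The highest weight of a component of $U\otimes V_\mu$ is the sum of $\mu$ and a weight of $U$. Thus, for $\lambda\in\Gamma$,
\begin{gather}
\partial(\lambda):=\sum_{a\neq 3}\lambda_a-\lambda_3^*\ \in\ \sum_{i\in I}\R_+\alpha_i,\label{dom}\\
\lambda_3^*-\lambda_2\in\conv(W\lambda_1)\qquad\text{if } n=3.\label{hull}
\end{gather}

The faces $F_{a,i}=\{\lambda\in\Gamma:\lambda_a(i)=0\}$ are called the \emph{walls}. A facet which is not a wall is called \emph{regular}.

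Let $\varpi$ be a fundamental weight, and let $d$ be the dimension of the corresponding flag variety $G/P$.
For $y\in W\varpi$, let $\ell(y)$ be the number of positive roots $\alpha$ with $\langle\alpha,y\rangle<0$. It is the dimension of the Schubert variety attached to $y$.
We have $\ell(w_0y)=d-\ell(y)$ and $|\ell(s_iy)-\ell(y)|\leq 1$, and exactly one $y$ satisfies $\ell(y)=d-1$.

\begin{theorem}\label{facets}
Let $F$ be a regular facet of $\Gamma$.

{\rm (i)} {\rm (\cite{BK}, \cite{R}).} There exist a fundamental weight $\varpi$ and $y_1,\dots,y_n\in W\varpi$, with $\sum_a\ell(y_a)=(n-1)d$, such that the form
$f(\lambda)=-\sum_a\langle\lambda_a,y_a\rangle$
is nonnegative on $\Gamma$ and $F=\Gamma\cap\ker f$.

{\rm (ii)} {\rm (\cite[Theorem 1.11]{BKi}).} The cone $F$ is linearly isomorphic to $\R_+^q\times F_2$, where $F_2$ is a face of $F$ and $q$ is the number of pairs $(a,i)$ with $y_a(i)<0$.
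\end{theorem}

In (i) we have kept only the relation between dimensions which follows from the condition on Schubert classes.
It shows that some $y_a$ is not dominant, so $q\geq 1$.
Thus \emph{every regular facet is a pyramid}.

Let $\g'$ be a second simple Lie algebra, whose data are marked with a prime.
An isomorphism of Coxeter diagrams is a bijection $\sigma:I\to I'$ preserving the numbers $m_{ij}$.
It defines an isometry $\sigma:E\to E'$ which takes $\R_+\alpha_i$ to $\R_+\alpha'_{\sigma(i)}$.
Denote by $[\mu]_a\in E^n$ the element with $\mu$ in position $a$ and $0$ elsewhere.
For $\tau\in\Sym_n$, define a linear map $g_{\tau,\sigma}:E^n\to (E')^n$ by
$$g_{\tau,\sigma}[\mu]_a=[\sigma\mu]_{\tau(a)}.$$

\begin{theorem}\label{klm} {\rm (\cite{KLM1}, \cite{KLM2}).}
The map $g_{\tau,\sigma}$ takes $\Gamma(\g,n)$ onto $\Gamma(\g',n)$.
\end{theorem}

This is clear when $\sigma$ is an isomorphism of Dynkin diagrams. The other cases are the pair $B_r$, $C_r$ and the reversal of the diagrams $B_2$, $F_4$, $G_2$.

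\section{Extremal weights and walls}

For distinct $a,b$, let $\Gamma_{ab}$ be the face of $\Gamma$ where all the other components vanish. Define $\Gamma_{abc}$ in the same way: it is a copy of $\Gamma(\g,3)$.
By Schur's lemma, $\Gamma_{ab}$ is the simplicial cone with rays
$$e_{ab}^i=[\varpi_i]_a+[\varpi_i^*]_b\qquad (i\in I).$$

Suppose first that $n=3$. Write $\eta\in W\varpi_k$ as $\eta=\eta_+-\eta_-$, where $\eta_\pm\in C$ and $\eta_+(i)\,\eta_-(i)=0$ for all $i$. Put
$$p(\eta)=(\varpi_k,\ \eta_-,\ \eta_+^*).$$
By \eqref{prv}, $p(\eta)\in\Gamma$. These points correspond to components of tensor products of the kind introduced in \cite{PRV}.

\begin{lemma}\label{rays}
Let $n=3$. The faces of dimension $r+1$ which contain $\Gamma_{23}$ are the simplicial cones $\Gamma_{23}+\R_+p(\eta)$, for $k\in I$ and $\eta\in W\varpi_k$. In particular the $p(\eta)$ are distinct rays of $\Gamma$.
\end{lemma}

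\begin{proof}
The kernel of $\kappa(\lambda)=(\lambda_1,\lambda_3^*-\lambda_2)$ is the span of $\Gamma_{23}$, and $\kappa(p(\eta))=(\varpi_k,\eta)$.
By \eqref{hull}, $\kappa(\Gamma)$ is contained in
$$Q=\{(\mu,\xi):\mu\in C,\ \xi\in\conv(W\mu)\}.$$
Since $(\mu,w\mu)=\sum_k\mu(k)(\varpi_k,w\varpi_k)$, we have $\kappa(\Gamma)=Q$, and this cone is generated by the $(\varpi_k,\eta)$.
Each of them is a ray of $Q$, because the face of $Q$ lying above $\R_+\varpi_k$ is the cone over the polytope $\conv(W\varpi_k)$, of which $\eta$ is a vertex.
The inverse image in $\Gamma$ of this ray consists of the points $(t\varpi_k,\mu,(\mu+t\eta)^*)$ with $t\geq 0$ and $\mu,\ \mu+t\eta\in C$.
The last condition means $\mu\in t\eta_-+C$. So the inverse image is $\Gamma_{23}+\R_+p(\eta)$, and we conclude by (b).
\end{proof}

\begin{lemma}\label{orbit}
Let $n=3$, let $J\subset I$ be nonempty, and let $F$ be the face of $\Gamma$ defined by $\lambda_1(i)=0$ for $i\notin J$.

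{\rm (i)} $F$ spans the subspace of $E^3$ defined by these equations.

{\rm (ii)} Suppose that a linear form $f$ vanishes on $\Gamma_{23}$ and is nonzero on exactly one ray of $F$. Then $J$ has a single element $k$, and all the points of $W\varpi_k$ but one lie in an affine hyperplane.
\end{lemma}

\begin{proof}
As $W\varpi_k$ lies in no affine hyperplane, the points $(\varpi_k,\eta)$ span $\R\varpi_k\times E$.
Hence $\Gamma_{23}$ and the $p(\eta)$, for $k\in J$ and $\eta\in W\varpi_k$, span the subspace in (i).

In (ii), $f$ is therefore nonzero on exactly one of these $p(\eta)$, say with $\eta\in W\varpi_k$.
Moreover $f$ factors through $\kappa$, so there are $u,y\in E$ such that
$$f(p(\zeta))=\langle\varpi_j,u\rangle+\langle\zeta,y\rangle\qquad(j\in I,\ \zeta\in W\varpi_j).$$
This is not constant on $W\varpi_k$, so $y\neq 0$.
It then cannot vanish on a whole orbit $W\varpi_j$, so $J=\{k\}$. It vanishes on $W\varpi_k\setminus\{\eta\}$, which gives the hyperplane.
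\end{proof}

We return to arbitrary $n\geq 3$. By (i) with $J=I$, each $\Gamma_{abc}$ has dimension $3r$. Hence these faces span $E^n$, and $\dim\Gamma=nr$.

\begin{lemma}\label{cone}
$\Gamma$ is not a pyramid, unless $r=1$ and $n=3$.
\end{lemma}

\begin{proof}
Let $f$ be a linear form which is nonzero on exactly one ray.
If $n=3$, this ray lies in at most one of the faces $\Gamma_{ab}$. So we may assume that $f$ vanishes on $\Gamma_{23}$, and Lemma \ref{orbit} with $J=I$ gives $r=1$.
If $n\geq4$ and $r\geq 2$, the faces $\Gamma_{abc}$ are thus not pyramids. Then $f$ vanishes on all of them, and $f=0$, which is absurd.
If $n\geq 4$ and $r=1$, the rays $e_{ab}$ span $E^n$, so $f$ is nonzero on exactly one of them. This contradicts the relations $e_{ab}+e_{cd}=e_{ac}+e_{bd}$ for distinct $a,b,c,d$.
\end{proof}

We say that $(\g,n)$ is \emph{small} if it is $(A_1,3)$, $(A_1,4)$ or $(A_2,3)$.

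\begin{proposition}\label{walls}
If $(\g,n)$ is not small, the $nr$ walls are distinct facets of $\Gamma$, and none of them is a pyramid.
\end{proposition}

\begin{proof}
It is enough to consider $F=F_{1,i}$.
It spans the hyperplane $\lambda_1(i)=0$. For $r\geq 2$, this follows from Lemma \ref{orbit} (i), applied to the faces $\Gamma_{1bc}$ with $J=I\setminus\{i\}$. For $r=1$, it holds because $F$ is a copy of $\Gamma(\g,n-1)$.
So the walls are distinct facets.

Suppose that $F$ is a pyramid. By (a), there is a facet $F'=\Gamma\cap\ker f$ such that $f$ is nonzero on exactly one ray of $F$.

\smallskip
\emph{The case $n\geq 4$.}
The face $\{\lambda_1=0\}$ of $F$ is a copy of $\Gamma(\g,n-1)$, which is not a pyramid by Lemma \ref{cone}.
So $f$ vanishes on it, and $f(\lambda)$ depends only on $\lambda_1$.
As $f$ does not vanish on $F$, we have $f([\varpi_k]_1)\neq 0$ for some $k\neq i$.
Then $f$ is nonzero on the two rays $e^k_{12}$ and $e^k_{13}$ of $F$, a contradiction.

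\smallskip
\emph{The case $n=3$.}
Here $r\geq 2$ and $\g$ is not of type $A_2$.
If $f$ vanishes on $\Gamma_{23}$, Lemma \ref{orbit} (ii) gives $r=2$, and an orbit $W\varpi_k$ with all its points but one on a line.
This orbit lies on a circle, so it has at most three points. But it has four points in type $B_2$, and six in type $G_2$.

So the apex of $F$ is a ray $e^j_{23}$, and
\begin{equation}\label{vanish}
f(p(\eta))=0\qquad(k\neq i,\ \eta\in W\varpi_k).
\end{equation}
Each coordinate of $\eta$ takes both signs on $W\varpi_k$. Hence no coordinate of $\lambda_2$ or $\lambda_3$ satisfies \eqref{vanish}. The coordinates of $\lambda_1$ vanish on $e^j_{23}$. Thus $F'$ is not a wall.

We may therefore take $f$ as in Theorem \ref{facets} (i). Then
$$f(e_{bc}^k)=\langle\varpi_k,\,w_0y_c-y_b\rangle .$$
Now $f$ vanishes on $e^k_{12}$ and $e^k_{13}$ for $k\neq i$, and on $e_{23}^k$ for $k\neq j$. This means that
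\begin{equation}\label{simple}
w_0y_2-y_1\in\R\alpha_i,\qquad w_0y_3-y_1\in\R\alpha_i,\qquad w_0y_3-y_2\in\R\alpha_j .
\end{equation}
Two vectors of the same norm which differ by a multiple of a simple root are equal, or are exchanged by the corresponding reflection.
Since $\ell(y_1)+\ell(y_2)+\ell(y_3)=2d$, we obtain, for $\{a,b,c\}=\{1,2,3\}$ with $b<c$,
$$d-\ell(y_a)=\ell(y_b)-\ell(w_0y_c)\leq 1 .$$
Adding these three inequalities gives $d\leq 3$.
As $A_1$ and $A_2$ are excluded, $d=3$, and either $\g$ is of type $B_2$, or $\g$ is of type $A_3$ and $\varpi\in\{\varpi_1,\varpi_3\}$.
Moreover $\ell(y_a)=2$ for all $a$, so the $y_a$ are equal to the same vector $y$. By \eqref{simple}, $w_0y-y\in\R\alpha_i$.

In type $B_2$ we have $w_0=-1$, so $y\in\R\alpha_i$, and $f$ is a nonzero multiple of $\lambda_1(i)+\lambda_2(i)+\lambda_3(i)$.
Taking $k\neq i$ and $\eta\in W\varpi_k$ with $\eta(i)\neq 0$ contradicts \eqref{vanish}.

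In type $A_3$ we may assume, by duality, that $\varpi=\varpi_1$.
Write $W\varpi_1=\{\epsilon_1,\dots,\epsilon_4\}$ as usual, with $\langle\epsilon_a,\epsilon_b\rangle=\delta_{ab}-\frac14$.
Then $y=\epsilon_3$ and $w_0y-y=\alpha_2$, so $i=2$.
But $p(\epsilon_2)=(\varpi_1,\varpi_1,\varpi_2)$, and
$f(p(\epsilon_2))=-\langle 3\epsilon_1+\epsilon_2,\epsilon_3\rangle=1$.
This again contradicts \eqref{vanish}.
\end{proof}

\section{Face lattices and symmetries of multiplicities}

\begin{theorem}\label{main}
Assume that $(\g,n)$ and $(\g',n')$ are not small, and let $\phi$ be an isomorphism from the face lattice of $\Gamma=\Gamma(\g,n)$ onto that of $\Gamma'=\Gamma(\g',n')$.
Then $n=n'$, and $\phi$ is induced by $g_{\tau,\sigma}$ for a unique permutation $\tau$ and a unique isomorphism $\sigma$ of Coxeter diagrams.
\end{theorem}

\begin{proof}
By Theorem \ref{facets} and Proposition \ref{walls}, the walls are exactly the facets which are not pyramids.
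So $\phi$ takes walls to walls, and defines a bijection
$$\pi:\{1,\dots,n\}\times I\to\{1,\dots,n'\}\times I'.$$
For $g_{\tau,\sigma}$ this bijection is $(a,i)\mapsto(\tau(a),\sigma(i))$, which gives the uniqueness.

Define the \emph{support} of a face to be the set of $(a,i)$ such that $F_{a,i}$ does not contain it.
For a set $S$ of pairs, let $\Gamma[S]$ be the intersection of the walls $F_{a,i}$ with $(a,i)\notin S$.
Then $\phi$ acts on supports through $\pi$, and $\phi(\Gamma[S])=\Gamma'[\pi S]$.

\smallskip
\emph{Step 1: the duality.}
A point of $\Gamma$ with at most two nonzero coordinates lies in some $\Gamma_{ab}$.
Hence the rays whose support has two elements are the $e^i_{ab}$.
Their supports $\{(a,i),(b,i^*)\}$, $a\neq b$, are the edges of a graph on $\{1,\dots,n\}\times I$, and $\pi$ is an isomorphism of graphs.
Every vertex has degree $n-1$. So $n=n'$, and then $r=r'$.

Since $n\geq 3$, the connected components of this graph are the sets $\{1,\dots,n\}\times\{i,i^*\}$.
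If $i=i^*$, the component is a complete graph, and is not bipartite.
If $i\neq i^*$, it is bipartite, and $(a,i^*)$ is the only vertex of the class opposite to $(a,i)$ which is not adjacent to $(a,i)$.
Therefore $\pi$ commutes with the involution $(a,i)\mapsto(a,i^*)$.

\smallskip
\emph{Step 2: the factors.}
Fix $a\neq b$, and let $S=\{a,b\}\times I$.
The set $S$ meets each component in two orbits of the involution, and so does $S'=\pi S$. Thus
$$S'=\{(c,j): j\in I',\ c\in A(j)\},$$
where $A(j)=A(j^*)$ is a set with two elements.
We claim that $A(j)$ does not depend on $j$. Until the claim is proved we work with $\g'$, and omit the primes on its roots and weights.

Each ray of $\Gamma[S]=\Gamma_{ab}$ has a support with two elements, so the same holds for $\Gamma'[S']$.
This face is therefore generated by the $e^j_{cd}$ with $A(j)=\{c,d\}$, and all its points satisfy
\begin{equation}\label{paired}
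\lambda_c(j)=\lambda_d(j^*)\qquad\text{whenever }A(j)=\{c,d\}.
\end{equation}

Suppose that $A$ is not constant.
Let $J$ be a maximal connected subdiagram of $I'$ on which $A$ is constant, say equal to $\{c,d\}$.
Let $B$ be the set of nodes outside $J$ which are adjacent to $J$. It is nonempty, and $A(k)\neq\{c,d\}$ for $k\in B$.
Let $h(k)$ be the smallest element of $A(k)\setminus\{c,d\}$.

Put $\mu=\sum_{j\in J}\varpi_j$ and $\xi=\mu+w_J\mu$, where $w_J$ is the longest element of $W'_J$.
We have $\xi(j)=0$ for $j\in J$. Also $\mu-w_J\mu$ is a combination of the $\alpha_j$, $j\in J$, in which all coefficients are positive.
Hence $\xi=\sum_{k\in B}\xi(k)\varpi_k$, with $\xi(k)>0$ for all $k\in B$.
Consider
$$\lambda=[\mu]_c+[\mu]_d+\sum_{k\in B}\xi(k)\,[\varpi_k^*]_{h(k)} .$$
Apply $1$ to $\lambda_c$, $w_J$ to $\lambda_d$, and $w_0$ to the other components. The sum of the results is $0$, so $\lambda\in\Gamma'$ by \eqref{prv}.
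Since $A(k^*)=A(k)$, we have $\lambda\in\Gamma'[S']$.

Take $k\in B$, and write $A(k)=\{h(k),h'\}$.
By \eqref{paired}, $\lambda_{h'}(k)=\lambda_{h(k)}(k^*)=\xi(k)>0$.
If $h'\in\{c,d\}$, this is false because $k\notin J$.
Otherwise it requires $k^*\in B$ and $h(k^*)=h'$, whereas $h(k^*)=h(k)$.
This proves the claim.

So $\pi(\{a,b\}\times I)$ is the product of a pair with $I'$, for all $a\neq b$.
Intersecting two such sets, we see that $\pi(a,i)=(\tau(a),\sigma_a(i))$ for a permutation $\tau$ and bijections $\sigma_a:I\to I'$.
By Step 1, $\sigma_a(i^*)=\sigma_a(i)^*=\sigma_b(i^*)$ for $a\neq b$.
Thus the $\sigma_a$ are equal to the same bijection $\sigma$.
After permuting the factors of $\Gamma'$, we may assume that $\tau=1$.

\smallskip
\emph{Step 3: the Coxeter diagram.}
Consider the map $\partial$ of \eqref{dom}, and regard the $p(\eta)$ as rays of $\Gamma_{123}$.
For $\eta\in W\varpi_k$ we have $\partial(p(\eta))=\varpi_k-\eta$, which is $\alpha_k$ when $\eta=s_k\varpi_k$.
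Hence $\partial(\Gamma)$ is the simplicial cone $\sum_i\R_+\alpha_i$.
The face $Z=\Gamma\cap\ker\partial$ is the simplicial cone with rays $e^i_{a3}$ ($a\neq 3$, $i\in I$), and it spans $\ker\partial$.
By (b), the faces containing $Z$ are the
$$Z_J=\Big\{\lambda\in\Gamma:\partial(\lambda)\in\sum_{j\in J}\R\alpha_j\Big\}\qquad(J\subset I).$$
As $\phi$ takes $e^i_{a3}$ to $e^{\sigma(i)}_{a3}$, it takes $Z$ to $Z'$.
So there is a bijection $\theta:I\to I'$ such that $\phi(Z_J)=Z'_{\theta J}$ for all $J$.

By Lemma \ref{rays}, the $p(\eta)$ are the rays outside $\Gamma_{23}$ which lie in a face of dimension $r+1$ between $\Gamma_{23}$ and $\Gamma_{123}$. The index $k$ can be read from the support of $p(\eta)$.
Thus $\phi$ takes the rays $p(\eta)$, $\eta\in W\varpi_k$, bijectively onto the rays $p(\eta')$, $\eta'\in W'\varpi'_{\sigma(k)}$.

Now $p(\eta)\in Z_J$ if and only if $\varpi_k-\eta\in\sum_{j\in J}\R\alpha_j$. By the usual description of the faces of a weight polytope, this means $\eta\in W_J\varpi_k$.
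Counting these rays, we get
$$|W_J\,\varpi_k|=|W'_{\theta J}\,\varpi'_{\sigma(k)}|\qquad(k\in I,\ J\subset I).$$
For $J=\{k\}$ the left side is $2$, which forces $\theta(k)=\sigma(k)$.
For $J=\{j,k\}$ with $j\neq k$, the equality becomes $m_{jk}=m'_{\sigma(j)\sigma(k)}$.
So $\sigma$ is an isomorphism of Coxeter diagrams.

\smallskip
\emph{Step 4: conclusion.}
By Theorem \ref{klm}, we may compose $\phi$ with the inverse of $g_{1,\sigma}$, and so assume that $\Gamma'=\Gamma$ and $\pi=1$.
Then $\phi$ fixes each ray of the simplicial cone $Z$, and hence each of its faces.
By Step 3, it also fixes each $Z_J$.
It therefore fixes a maximal chain of faces, and it is the identity by (c).
\end{proof}

\begin{corollary}\label{corlin}
If $(\g,n)$ is not small, the linear automorphisms of $\Gamma$ are the maps $t\,g_{\tau,\sigma}$, where $t>0$, $\tau\in\Sym_n$, and $\sigma$ is an automorphism of the Coxeter diagram.
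\end{corollary}

\begin{proof}
By Theorems \ref{klm} and \ref{main}, it is enough to show that a linear automorphism $g$ which fixes every face is a scalar.
As $g$ preserves each wall, it multiplies each coordinate $\lambda_a(i)$ by a number $t_{a,i}>0$.
As it preserves each ray, $t_{a,i}$ is constant on the support of each ray.
The rays $e^i_{ab}$ show that $t_{a,i}=t_i$ does not depend on $a$, and that $t_i=t_{i^*}$.
The support of $p(s_i\varpi_i)$ contains $(1,i)$, and contains $(3,j^*)$ for each neighbor $j$ of $i$. So $t_i=t_j$, and the diagram is connected.
\end{proof}

The three small cases are true exceptions to this corollary.
The cone $\Gamma(A_1,3)$ is simplicial.
The cone $\Gamma(A_1,4)$ is the cone over the octahedron with vertices $e_{ab}$, and it has the extra symmetry $\lambda_a\mapsto\frac12\sum_b\lambda_b-\lambda_a$.
The cone $\Gamma(A_2,3)$ has eight rays \cite{BRT}, and its $144$ symmetries are those of the direct sum of a segment and two triangles.
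These three cones have distinct dimensions, and all their facets are simplicial.
By Proposition \ref{walls}, their face lattices differ from all the others.
So the face lattice determines $n$ and the Coxeter diagram without exception.

We now come back to the multiplicities. It is enough to know which of them vanish.

\begin{corollary}\label{cormult}
Assume that $(\g,n)$ is not small. For an invertible affine map $g$ of $E^n$, the following are equivalent:

{\rm (i)} $\mult\circ\, g=\mult$;

{\rm (ii)} $g(\Sigma)=\Sigma$;

{\rm (iii)} $g=g_{\tau,\sigma}$, where $\tau\in\Sym_n$ and $\sigma$ is an automorphism of the Dynkin diagram.
\end{corollary}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii).
Assume (ii). Then $g$ preserves the convex hull $\Gamma$ of $\Sigma$, and so fixes its only extreme point $0$.
By Corollary \ref{corlin}, $g=t\,g_{\tau,\sigma}$, and we may assume that $\tau=1$.
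The points of $\Sigma\cap\Gamma_{12}$ are the $[\mu]_1+[\mu^*]_2$, with $\mu$ a dominant weight.
Hence $t\sigma$ is a bijection of the set of dominant weights, and $t\sigma(\varpi_i)=\varpi_{\sigma(i)}$.
Since $\sigma s_i\sigma^{-1}=s_{\sigma(i)}$ and $\alpha_i=\varpi_i-s_i\varpi_i$, we also have $t\sigma(\alpha_i)=\alpha_{\sigma(i)}$.
Thus $t=1$, and $\sigma$ preserves the Dynkin diagram.
\end{proof}

Finally, take $\g=\mathfrak{sl}_N$ with $N\geq 4$, and $n=3$. The only nontrivial automorphism of the Dynkin diagram is $\mu\mapsto\mu^*$.
The linear symmetries of the Littlewood-Richardson coefficients of $SL_N$ are therefore the twelve maps
$$(\lambda_1,\lambda_2,\lambda_3)\mapsto(\lambda_{\tau(1)},\lambda_{\tau(2)},\lambda_{\tau(3)}),\qquad
(\lambda_1,\lambda_2,\lambda_3)\mapsto(\lambda^*_{\tau(1)},\lambda^*_{\tau(2)},\lambda^*_{\tau(3)}),$$
with $\tau\in\Sym_3$.

\end{document}
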